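\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\nfr}{\mathfrak n}
\newcommand{\ffr}{\mathfrak f}
\newcommand{\jfr}{\mathfrak j}
\newcommand{\Lai}{\mathfrak L}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathcal{YD}}

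\begin{document}
\title[Pre-Nichols algebras of blocks and points]{Pre-Nichols algebras of finite Gelfand--Kirillov dimension for blocks and points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pre-Nichols algebras of finite Gelfand--Kirillov dimension for braided vector spaces built from Jordan blocks, super Jordan blocks and points with weak interaction, in characteristic zero. Unless some point of label $-1$ has ghost $2$, they correspond bijectively to the pre-Nichols algebras of finite Gelfand--Kirillov dimension of an explicit braided vector space of diagonal type which are stable under a sum of copies of $\slt$ and $\osp$. For all Laistrygonian braidings of label $\pm1$ we obtain a complete classification in terms of finite dimensional nilpotent Lie superalgebras. The two Laistrygonians of label $-1$ and ghost $2$ carry a second infinite family, which is parametrised by differential graded Lie superalgebras.
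\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and background}
Let $\kk$ be an algebraically closed field of characteristic zero and let $V$ be a finite dimensional Yetter--Drinfeld module over a group. A pre-Nichols algebra of $V$ is a quotient $R=T(V)/J$ by a graded Hopf ideal $J\subset T^{\ge2}(V)$ which is a Yetter--Drinfeld submodule. Every pre-Nichols algebra maps onto the Nichols algebra $\B(V)$. The graded duals of pre-Nichols algebras occur as the diagrams of pointed Hopf algebras. Hence the classification of pointed Hopf algebras of finite Gelfand--Kirillov dimension leads to the following problem of N.~Andruskiewitsch, I.~Angiono and I.~Heckenberger \cite[Question 3.5]{AAH18}, see also \cite[Section 1.1]{AS21}.

\medskip

\noindent{\bf Problem.} \textit{Given $V$ with $\GK\B(V)<\infty$, determine all pre-Nichols algebras $R$ of $V$ with $\GK R<\infty$.}

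\medskip

Over an abelian group, $V$ need not be of diagonal type. The memoir \cite{AAH21} constructs many Nichols algebras of finite GK-dimension for which $V$ is a sum of two-dimensional \emph{blocks} and one-dimensional \emph{points}. A single block gives the Jordan plane or the super Jordan plane. The link between a block and a point is described by two numbers, the interaction and the ghost $\G$. One block and one point with interaction $1$ give the \emph{Laistrygonian} braidings
\begin{align*}
 \Lai(\pm1,\G),\qquad \Lai_-(\pm1,\G),\qquad \Lai(\omega,1),
\end{align*}
where $\G\in\N$ and $\omega$ is a primitive third root of unity. The first argument is the label of the point, and the subscript indicates a super Jordan block. The Laistrygonians are the basic pieces of most of the larger examples in \cite{AAH21}.

\subsection{Pre-Nichols algebras of finite GK-dimension}
Much is known about the problem in diagonal type. Andruskiewitsch and G.~Sanmarco treated quantum linear spaces and Cartan type \cite{AS21}. They call a pre-Nichols algebra \emph{eminent} if it has finite GK-dimension and maps onto every other pre-Nichols algebra of finite GK-dimension. Eminent pre-Nichols algebras were determined for nearly all connected diagrams in \cite{AS21}, \cite{ACS1}, \cite{ACS2}, \cite{Ca}, and the resulting posets were described by Angiono and E.~Campagnolo \cite{AC}. If the braiding is the super flip, then the answer consists of the enveloping algebras of the finite dimensional graded Lie superalgebras generated by $V$, see \cite[Section 2.9.2]{AS21}.

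For non-diagonal braidings over abelian groups in characteristic zero, the only case known to us is that of a single block. There the Nichols algebra is the only solution \cite[Section 3]{AAH18}. For the other braidings in \cite{AAH21} the problem is recorded as open by Andruskiewitsch, Heckenberger and L.~Vendramin \cite[discussion before Problem 59]{AHV}.

\subsection{Results}
In the present paper we consider sums $V=W\oplus U$ of blocks $W=\bigoplus_{i\in I_b}W_i$ and points $U=\bigoplus_{j\in I_p}\kk z_j$ which are \emph{weak} in the sense of Section \ref{sec:V}. This covers every connected admissible graph of \cite{AAH21} except the two Cyclops $\mathfrak C_1$, $\mathfrak C_2$. We realise $V$ over the free abelian group $\Gamma$ with one generator for each block and each point. For one block and one point this is no restriction, see Remark \ref{rem:graded}.

To each block we attach a Lie superalgebra $\sfr_i$, which is $\slt$ for a Jordan block and $\osp$ for a super Jordan block. Set $\sfr=\bigoplus_i\sfr_i$. The ghosts of the point $z_j$ form a highest weight for $\sfr$. Let $M_j$ be the corresponding simple $\sfr$-module. The sum $M=\bigoplus_jM_j$ is a braided vector space of diagonal type. We call a pair $(i,j)\in I_b\times I_p$ \emph{exceptional} if $z_j$ has label $-1$ and ghost $2$ with respect to $W_i$.

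\medskip

\noindent{\bf Theorem A.} (Theorem \ref{thm:main})
\textit{Assume that $V$ is weak and has no exceptional pair. Then $K\mapsto K\#\B(W)$ is a bijection from the $\sfr$-stable pre-Nichols algebras of $M$ of finite GK-dimension onto the pre-Nichols algebras of $V$ of finite GK-dimension. Moreover, $\GK K\#\B(W)=\GK K+2|I_b|$.}

\medskip

The relations of $\B(W)$ hold in every pre-Nichols algebra of finite GK-dimension by a standard argument with primitive elements. The difficulty lies in the commutation relations between a point and the eigenvector of a block. If the ghost is large, then the corresponding primitive element has an admissible ghost itself, and the standard argument gives no information. Instead we show that a failure of these relations produces a lowering operator on a graded Lie superalgebra $\nfr$ with $\sfr$-action. An $\slt$-argument with this operator then forces $\nfr$ to be infinite dimensional, unless the pair is exceptional.

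Combining Theorem A with the known results in diagonal type, we obtain explicit answers.

\medskip

\noindent{\bf Theorem B.} (Corollaries \ref{cor:Lie}, \ref{cor:eminent})
\textit{Let $V$ be as in Theorem A. If all points have label $\pm1$ and no two points are connected, then, up to twisting, the pre-Nichols algebras of $V$ of finite GK-dimension are exactly the algebras $U(\nfr)\#\B(W)$. Here $\nfr$ runs through the finite dimensional $\Gamma$-graded Lie superalgebras generated by $M$ to which the action of $\sfr$ extends. The Laistrygonians of label $\pm1$ have no eminent pre-Nichols algebra, while $\Lai(\omega,1)$ has one of GK-dimension $7$.}

\medskip

The hypothesis on exceptional pairs cannot be dropped. For $\Lai(-1,2)$ and $\Lai_-(-1,2)$ the module $M$ is the adjoint module with reversed parity. Let $\ffr$ be the free Lie superalgebra on $M$. The odd isomorphism $M\to\sfr$ extends to a differential $d$ on $\sfr\ltimes\ffr$.

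\medskip

\noindent{\bf Theorem C.} (Theorem \ref{thm:exc})
\textit{Let $V=\Lai(-1,2)$ or $V=\Lai_-(-1,2)$. The pre-Nichols algebras of $V$ of finite GK-dimension form two disjoint infinite families. The first consists of the algebras $U(\ffr/\jfr)\#\B(W)$, where $\jfr\subset\ffr^{\ge2}$ is a graded $\sfr$-stable ideal of finite codimension. The second is parametrised by those ideals $\jfr$ of this kind which satisfy $d\jfr\subset\jfr$. In both families the GK-dimension equals $2+\dim(\ffr/\jfr)_{\bar0}$.}

\medskip

Theorems A, B and C cover all Laistrygonians. We do not treat the two Cyclops or pale blocks. If $V$ has an exceptional pair and at least three summands, then in general we classify only the first family, see Theorem \ref{thm:plain} and Remark \ref{rem:A22}.

Several ingredients come from earlier work. The splitting off of the blocks and the diagonal braiding on $M$ appear for Nichols algebras in \cite{AAH21}. The role of $\slt$ and $\osp$ was found by Andruskiewitsch, F.~Dumas and H.~Pe\~na Pollastri in their study of Drinfeld doubles \cite{ADP}, \cite{AP1}. Extensions of simple modules over the double of the Jordan plane are studied in \cite{AP2}. Our lowering operator is a component of a cobracket in the sense of V.~Drinfeld \cite{Dr}, and our use of it is in the spirit of V.~Kac's work on graded Lie algebras of finite growth \cite{Kac}.

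\section{Blocks and points}
In this preliminary section we fix notation, recall the results from the literature which we need, and split off the blocks. A general reference for braided Hopf algebras is \cite{HS}.

\subsection{Weak sums of blocks and points}\label{sec:V}
Let $I=I_b\sqcup I_p$ be a finite set and let $\Gamma$ be the free abelian group with basis $\{g_l\,|\,l\in I\}$. Fix a bicharacter $\chi:\Gamma\times\Gamma\to\kk^\times$ and homomorphisms $h_i:\Gamma\to(\kk,+)$ for $i\in I_b$. Write $q_{ll'}=\chi(g_l,g_{l'})$ and assume that
\begin{align*}
 \eps_i:=q_{ii}\in\{\pm1\},\qquad h_i(g_i)=-1\qquad\mbox{for all $i\in I_b$.}
\end{align*}
Let $W_i$ have a basis $x_i,y_i$ of degree $g_i$, and let $z_j$ have degree $g_j$. We make $V=W\oplus U$ into an object of $\YD{\kk\Gamma}$ by
\begin{align*}
 \gamma\cdot x_i=\chi(\gamma,g_i)x_i,\quad
 \gamma\cdot y_i=\chi(\gamma,g_i)\big(y_i-h_i(\gamma)x_i\big),\quad
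 \gamma\cdot z_j=\chi(\gamma,g_j)z_j .
\end{align*}
The block $W_i$ is a Jordan block if $\eps_i=1$ and a super Jordan block if $\eps_i=-1$. The point $z_j$ has label $q_{jj}$. Set $\lambda_{ij}=h_i(g_j)$ and define
\begin{align*}
 \G_{ij}&=2\lambda_{ij},& \Lambda_i&=\tfrac12\N_0 &&\mbox{if $\eps_i=1$,}\\
 \G_{ij}&=\lambda_{ij},& \Lambda_i&=\N_0 &&\mbox{if $\eps_i=-1$.}
\end{align*}
The number $\G_{ij}$ is the ghost of \cite{AAH21}, where the basis of a block is $x_1=\eps_ix_i$, $x_2=y_i$. We call $V$ \emph{weak} if for all $i\in I_b$ we have
\begin{enumerate}
\item $q_{il}q_{li}=1$ for all $l\in I\setminus\{i\}$,
\item $h_i(g_l)=0$ for all $l\in I_b\setminus\{i\}$,
\item $\lambda_{ij}\in\Lambda_i$ for all $j\in I_p$.
\end{enumerate}
From now on $V$ is weak, and all pre-Nichols algebras of $V$ are taken in $\YD{\kk\Gamma}$.

Declare $g_l$ to be odd if $q_{ll}=-1$ and even otherwise. This defines a parity $|\gamma|\in\Z/2$ on $\Gamma$. For a homogeneous vector $v$ of degree $\gamma$ we write $|v|=|\gamma|$, and we call $h_i(v)=h_i(\gamma)$ the weight of $v$ with respect to $W_i$. Twisting by a bicharacter of $\Gamma$ preserves the poset of pre-Nichols algebras and their Hilbert series, as in \cite[Lemma 2.9]{AS21}. We may therefore assume that $q_{ll'}=(-1)^{|g_l||g_{l'}|}$ whenever $l\ne l'$ and $q_{ll'}q_{l'l}=1$. In particular,
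\begin{align}\label{eq:norm}
 \chi(g_i,\gamma)=\chi(\gamma,g_i)=\eps_i^{|\gamma|}\qquad\mbox{for all $i\in I_b$, $\gamma\in\Gamma$.}
\end{align}
Let $N_i$ be the derivation of $T(V)$ which maps $y_i$ to $x_i$ and kills the other generators. For $v$ of degree $\gamma'$ we have
\begin{align}\label{eq:action}
 \gamma\cdot v=\chi(\gamma,\gamma')\exp\Big(-\sum_ih_i(\gamma)N_i\Big)v,\qquad
 g_i\cdot v=\eps_i^{|v|}e^{N_i}v .
\end{align}
Hence the Yetter--Drinfeld submodules of $T(V)$ are the $\Gamma$-graded subspaces which are stable under all $N_i$.

\begin{rema}\label{rem:graded}
Assume that $V$ consists of one block and one point. Let $J\subset T(V)$ be an $\N_0$-graded ideal with $c(V\ot J)\subset J\ot V$ and $c(J\ot V)\subset V\ot J$. The first condition makes $J$ stable under $\Gamma$. The second makes $J$ stable under the operator $v\mapsto h_i(v)v$. Weight and total degree determine the $\Gamma$-degree, since $\lambda_{ij}\neq-1$. Hence every pre-Nichols algebra of the braided vector space $V$ lies in $\YD{\kk\Gamma}$.
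\end{rema}

\subsection{Primitive elements}
By \cite[Proposition 2.1]{AAH18} the algebra $\B(W_i)$ has Hilbert series $(1-t)^{-2}$. Omitting the index $i$, its defining relations are
\begin{align*}
 yx-xy+\tfrac12x^2&=0&&\mbox{if $\eps=1$,}\\
 x^2=0,\qquad y^2x-xy^2+xyx&=0&&\mbox{if $\eps=-1$.}
\end{align*}
Hence the two-sided ideal generated by $x$ in $\B=\B(W_i)$ is
\begin{align}\label{eq:ideal}
 \B x\quad\mbox{if $\eps=1$,}\qquad\qquad \B x+\B xy\quad\mbox{if $\eps=-1$.}
\end{align}
The algebra $\B(W)$ is the braided tensor product of the algebras $\B(W_i)$.

We will use the following part of the classification for one block and one point.

\begin{thm}[{\cite[Theorem 4.1]{AAH21}, see also \cite[Theorem 3.1]{AAH18}}]\label{thm:AAH}
Consider the sum of a block $W_i$ and a point $z_j$ with $q_{ij}q_{ji}=1$ and an arbitrary ghost $\G\in\kk$. If its Nichols algebra has finite GK-dimension, then $\G\in\N_0$. If moreover $q_{jj}\neq\pm1$, then either $\G=0$, or $\eps_i=1$ and $\G=1$.
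\end{thm}

If $P$ is a braided subspace of primitive elements of a graded braided Hopf algebra $R$, then $\GK\B(P)\le\GK R$, see \cite[Lemma 2.8]{AS21}. The next lemma follows the argument for a single block in \cite[Section 3]{AAH18}.

\begin{lem}\label{lem:prim}
Let $R$ be a pre-Nichols algebra of $V$ with $\GK R<\infty$.
\begin{enumerate}
\item Any nonzero homogeneous primitive element $u\in R$ of total degree at least $2$ satisfies $h_i(u)\in\Lambda_i$ for all $i\in I_b$.
\item The subalgebra of $R$ generated by $W$ is $\B(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
The commuting nilpotent operators $N_l$ act on the space of primitive elements of a fixed degree. Hence we may assume that they kill $u$. By \eqref{eq:norm} and \eqref{eq:action}, Theorem \ref{thm:AAH} then applies to $W_i\oplus\kk u$. This proves (1). If (2) failed, then $R$ would contain a nonzero primitive element of degree $\prod_{i\in I_b}g_i^{n_i}$ with $\sum n_i\ge2$. Its weights are the numbers $-n_i$, in contradiction to (1).
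\end{proof}

\subsection{Splitting off the blocks}\label{sec:split}
Let $R$ be a pre-Nichols algebra of $V$ in which $W$ generates $\B(W)$. Let $\pi:R\to\B(W)$ be the projection which kills $U$, and set
\begin{align*}
 H=\B(W)\#\kk\Gamma,\qquad K=\{a\in R\,|\,(\id\ot\pi)\Delta(a)=a\ot1\}.
\end{align*}
By the theorem of Radford and Majid, $K$ is a Hopf algebra in $\YD{H}$ and $R=K\#\B(W)$, see \cite{HS}. In particular, multiplication $K\ot\B(W)\to R$ is bijective. The algebra $\B(W)$ acts on $K$ by the braided adjoint action and coacts by $\delta=(\pi\ot\id)\Delta$. If $\delta(a)=\sum b\ot a'$ with $a'$ homogeneous, then the braiding of $\YD{H}$ is given by
\begin{align}\label{eq:braid}
 c(a\ot v)=\sum b\cdot\big(\deg(a')\cdot v\big)\ot a'.
\end{align}

We call the degree in the generators $z_j$ the \emph{height}, and we write $K^n$ for the component of height $n$. Let $K'$ be the subalgebra generated by
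\begin{align*}
 M_R=(\ad\B(W))(U).
\end{align*}
Then $K'\B(W)$ is a subalgebra of $R$ which contains $V$, and hence $K'=K$. Thus $K$ is a pre-Nichols algebra of $K^1=M_R$ in $\YD{H}$. Conversely, let $M'$ be a quotient of $M_R$ in $\YD{H}$ into which $U$ injects. Then any pre-Nichols algebra $K''$ of $M'$ in $\YD H$ gives a pre-Nichols algebra $K''\#\B(W)$ of $V$. If $\dim M_R<\infty$, then a comparison of Hilbert series shows that
\begin{align}\label{eq:GKadd}
 \GK R=\GK K+2|I_b|.
\end{align}

From now on, a \emph{module} is an object of $\YD{H}$ obtained from the objects $M_R$ by taking direct sums, tensor products and subquotients. Modules are $\Gamma$-graded and satisfy \eqref{eq:action}.

\section{Plain pre-Nichols algebras}
We now identify the action of $\sfr$. It exists on those modules on which the eigenvectors $x_i$ act trivially, and it allows us to describe the corresponding pre-Nichols algebras in terms of diagonal braidings.

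\subsection{Operators on modules}
Let $Y$ be a module. Write $X_i$ and $F_i$ for the actions of $x_i$ and $y_i$ on $Y$. Define operators $E_i$ and $E_i'$ by
\begin{align*}
 \delta(v)=1\ot v+\sum_{i\in I_b}\big(x_i\ot E_iv+y_i\ot E_i'v\big)+\dots,
\end{align*}
where the remaining terms have degree at least $2$ in the first factor. We call $v$ \emph{singular} if it is killed by all $E_i$ and $E_i'$. The graded dual of $\B(W)$ is generated in degree one. Hence singular vectors satisfy $\delta(v)=1\ot v$, and a $\Gamma$-graded subspace is a subcomodule if and only if it is stable under all $E_i$ and $E_i'$. For $v\in M_R$ the coproduct of $R$ is $\Delta(v)=v\ot1+\delta(v)$. Therefore \emph{singular vectors in $M_R$ are primitive in $R$}.

\begin{lem}\label{lem:rel}
Omitting the index $i$, we have $NF=FN+X$, $NX=XN$, and
\begin{align*}
 EFv&=\eps F(E+E')v+h(v)e^Nv,& E'Fv&=\eps FE'v+(1-e^N)v,\\
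 EXv&=\eps X(E+E')v+(1-e^N)v,& E'Xv&=\eps XE'v
\end{align*}
for all homogeneous $v$. Operators attached to different blocks supercommute.
\end{lem}
\begin{proof}
It suffices to calculate in the algebra $K$ of Section \ref{sec:split}. For $w\in W_i$ we have $w\cdot v=wv-(g\cdot v)w$. The relations for $N$ follow, since $N$ is a derivation which commutes with $\Gamma$. If $v$ has degree $\gamma$, then the component of $\Delta(w\cdot v)$ in $W_i\ot K$ is
\begin{align*}
 w\ot v-\gamma\cdot w\ot g\cdot v+g\cdot x\ot w\cdot Ev+g\cdot y\ot w\cdot E'v .
\end{align*}
Inserting \eqref{eq:norm} and \eqref{eq:action} for $w=y$ and $w=x$ gives the four formulas. The last statement holds because the braiding between distinct blocks is the super flip.
\end{proof}

\subsection{Plain modules}
Let $\sfr_i$ be the Lie superalgebra with generators $e,f,h$ and relations
\begin{align*}
 [h,e]=e,\qquad[h,f]=-f,\qquad[e,f]=h,
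\end{align*}
where $e$ and $f$ have the parity of $g_i$. Thus $\sfr_i=\slt$ if $\eps_i=1$ and $\sfr_i=\osp$ if $\eps_i=-1$. The lowest weight of the adjoint module is $-1$ and $-2$, respectively. The finite dimensional simple $\sfr_i$-modules are the modules $L(\lambda)$ for $\lambda\in\Lambda_i$. They have one-dimensional weight spaces of weights $\lambda,\lambda-1,\dots,-\lambda$. If $v$ is a highest weight vector of weight $\lambda\in\Lambda_i$ in any $\sfr_i$-module, then $ef^{2\lambda+1}v=0$.

We call a module \emph{plain} if all operators $X_i$, $E_i'$ and $N_i$ vanish on it. By Lemma \ref{lem:rel} the operators $E_i,F_i,h_i$ then define an action of $\sfr=\bigoplus_i\sfr_i$. The submodules of a plain module are its $\Gamma$-graded $\sfr$-submodules. By \eqref{eq:norm}, tensor products of plain modules are plain and carry the usual action of $\sfr$.

\begin{lem}\label{lem:cyclic}
Let $Y=\B(W)z$ be a module, where $z\neq0$ is a homogeneous singular vector killed by all $N_i$. Assume that $\lambda_i=h_i(z)\in\Lambda_i$ for all $i$.
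\begin{enumerate}
\item If $X_iF_i^nz=0$ for all $n<n_0$, then $X_iF_i^{n_0}z$ is singular.
\item If $X_iF_i^nz=0$ for all $i$ and $n$, then $Y$ is plain and the vectors $F_i^{2\lambda_i+1}z$ are singular. If they vanish, then $Y\cong\bigotimes_iL(\lambda_i)$.
\item If $Y$ is simple, then $Y$ is plain and $Y\cong\bigotimes_iL(\lambda_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Under the assumption of (1), Lemma \ref{lem:rel} and induction give
\begin{align*}
 N_iF_i^nz=E_i'F_i^nz=0,\qquad E_iF_i^nz\in\kk F_i^{n-1}z\qquad\mbox{for $n\le n_0$,}
\end{align*}
where $F_i^{-1}z=0$. Claim (1) now follows from the formulas for $EX$ and $E'X$. Under the assumption of (2), the module $Y$ is spanned by monomials in the $F_i$ applied to $z$, and the same calculation shows that $Y$ is plain. The rest of (2) is the representation theory of $\sfr$. Finally, a homogeneous singular vector of higher degree than $z$ generates a proper submodule. Hence (3) follows from (1) and (2).
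\end{proof}

The Nichols algebra $\B(V)$ has no primitive elements of degree at least $2$. By Lemma \ref{lem:cyclic} the module $M:=M_{\B(V)}$ is therefore plain, and
\begin{align*}
 M=\bigoplus_{j\in I_p}M_j,\qquad M_j=\bigotimes_{i\in I_b}L(\lambda_{ij}).
\end{align*}

\begin{lem}\label{lem:braid}
Let $Y$ and $Y'$ be plain modules, and assume that $Y$ is generated by singular vectors. Then $c(a\ot v)=\chi(\deg a,\deg v)\,v\ot a$ for all homogeneous $a\in Y$, $v\in Y'$. The same holds for quotients of tensor powers of $Y$.
\end{lem}
\begin{proof}
The formula holds for singular $a$ by \eqref{eq:braid}. Both sides commute with the action of $F_i$ on the tensor product, the right hand side by \eqref{eq:norm}. Under the operators $F_i$, the space $Y\ot Y'$ is generated by the vectors $a\ot v$ with $a$ singular. This proves the first claim. The second follows from the hexagon identity.
\end{proof}

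\subsection{The correspondence}
By Lemma \ref{lem:braid} the braided vector space $M$ is of diagonal type, and $\sfr$ acts on $T(M)$ by superderivations. We call a pre-Nichols algebra $T(M)/J$ of this braided vector space \emph{$\sfr$-stable} if $J$ is $\Gamma$-graded and stable under $\sfr$. We call a pre-Nichols algebra $R$ of $V$ \emph{plain} if $W$ generates $\B(W)$ in $R$ and the canonical surjection $M_R\to M$ is bijective.

\begin{thm}\label{thm:plain}
The map $K\mapsto K\#\B(W)$ is a bijection from the $\sfr$-stable pre-Nichols algebras of $M$ onto the plain pre-Nichols algebras of $V$. A pre-Nichols algebra $R$ of $V$ with $\GK R<\infty$ is plain if and only if
\begin{align}\label{eq:plain}
 (\ad x_i)(\ad y_i)^n(z_j)=0\qquad\mbox{for all $i\in I_b$, $j\in I_p$, $n\in\N_0$.}
\end{align}
\end{thm}
\begin{proof}
By Section \ref{sec:split}, plain pre-Nichols algebras of $V$ correspond to the Hopf ideals of $T(M)$ which lie in $T^{\ge2}(M)$ and are submodules. By Lemma \ref{lem:braid} the coproduct of $T(M)$ is the one defined by the diagonal braiding. As $T(M)$ is plain, its submodules are the $\Gamma$-graded $\sfr$-submodules. This proves the first claim.

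Relation \eqref{eq:plain} holds in $M$. Conversely, assume that it holds in $R$ and that $\GK R<\infty$. By Lemma \ref{lem:prim}(2) the module $M_R$ is defined. By Lemma \ref{lem:cyclic}(2) the vectors $F_i^{2\lambda_{ij}+1}z_j$ are primitive. They have negative weight, so they vanish by Lemma \ref{lem:prim}(1). Hence $M_R=M$.
\end{proof}

\section{A lowering operator}\label{sec:lower}
The aim of this section is to prove that finite GK-dimension forces \eqref{eq:plain} for every pair which is not exceptional. Until the end of Section \ref{sec:growth} we assume that $V$ consists of one block and one point $z$ of label $\pm1$, and we omit all indices. Thus $M=L(\lambda)$ and $\chi(\gamma,\gamma')=(-1)^{|\gamma||\gamma'|}$. Brackets denote supercommutators.

\subsection{Extensions of $M$}\label{sec:ext}
Let $M'=\B(W)z$ be a module which fits into an exact sequence
\begin{align*}
 0\longrightarrow S\longrightarrow M'\longrightarrow M\longrightarrow0,
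\end{align*}
where $S$ is plain and $S\cong L(\lambda')$ for some $\lambda'\in\Lambda$. The operators $X$, $E'$ and $N$ map $M'$ into $S$. The difference $k=\lambda-\lambda'$ is a positive integer. Set
\begin{align*}
 m=F^kz,\qquad u=XF^{k-1}z,\qquad\sigma=|m|=|u|.
\end{align*}
The weight spaces of $M'$ of weight greater than $\lambda'$ inject into $M$. Hence $m$ and $u$ span the weight space of weight $\lambda'$, which has dimension two. In particular, $u$ is a highest weight vector of $S$. Moreover, Lemma \ref{lem:rel} gives
\begin{align}\label{eq:Nm}
 Nm=u.
\end{align}
Let $\varphi:M'\to\kk$ be the linear form with $\varphi(u)=1$ and $\varphi(m)=0$ which vanishes on all other weight spaces.

\begin{lem}\label{lem:zero}
If $\lambda'=0$, then $\G=2$ and $\sigma=|z|$.
\end{lem}
\begin{proof}
We have $XF^nz=0$ for $n<k-1$, while $u\neq0$. By \eqref{eq:ideal} this implies that $k=1$ if $\eps=1$, and that $k\le2$ if $\eps=-1$. Assume that $\eps=-1$ and $k=1$. Then Lemma \ref{lem:rel} gives
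\begin{align}\label{eq:EXF}
 EXFz=-(\lambda+1)Xz\neq0 .
\end{align}
Hence $S$ contains a nonzero vector of weight $\lambda'-1$, so $\lambda'>0$. Thus $\lambda'=0$ forces $\lambda=k=1$ for $\eps=1$, and $\lambda=k=2$ for $\eps=-1$.
\end{proof}

\subsection{Construction of the operator}\label{sec:op}
Let $K$ be any pre-Nichols algebra of $M'$ in $\YD H$, and let $\Delta$ now denote the coproduct of $K$. Let $A$ be the quotient of $K$ by the ideal generated by $S$, with projection $p:a\mapsto\bar a$. Then $A$ is a pre-Nichols algebra of $M$. By Lemma \ref{lem:braid} its braiding is the super flip. By the Milnor--Moore theorem we have $A=U(\nfr)$, where the Lie superalgebra $\nfr=\bigoplus_{n\ge1}\nfr^n$ of primitive elements is generated by $\nfr^1=M$. Each $\nfr^n$ is a finite dimensional $\sfr$-module.

Consider the morphism $\Omega=c^2-\id$ of $M'\ot A$. By Lemma \ref{lem:braid} it kills $S\ot A$ and takes values in $S\ot A$. Hence it induces a morphism $\Omega:M\ot A\to S\ot A$. For $v\in M$ define
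\begin{align*}
 d_v:A\to A,\qquad d_v(a)=-(\varphi\ot\id)\Omega(v\ot a).
\end{align*}
We denote the image of $m$ in $M$ by the same letter.

\begin{lem}\label{lem:dv}
For homogeneous $v\in M$ the map $d_v$ is a superderivation of $A$ of parity $|v|+\sigma$ which preserves the height. Moreover,
\begin{align*}
 d_m=h,\qquad d_{Fv}=\eps^\sigma[F,d_v].
\end{align*}
If $\lambda'=0$, then also $d_{Ev}=\eps^\sigma[E,d_v]$.
\end{lem}
\begin{proof}
By the hexagon identities, the double braiding of $M'$ with $A\ot A$ is
\begin{align*}
 \id+\Omega\ot\id+(c\ot\id)(\id\ot\Omega)(c\ot\id).
\end{align*}
In the last summand both braidings may be replaced by the super flip, since $\Omega$ factors through $M\ot A$ and takes values in $S\ot A$. As the multiplication of $A$ is a morphism, $d_v$ is a superderivation. The map $\Omega$ commutes with $F$ and $E$. On $S$ we have $\varphi\circ F=0$, and also $\varphi\circ E=0$ if $\lambda'=0$. This gives the formulas for $d_{Fv}$ and $d_{Ev}$.

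Let $a\in A$ be homogeneous. By \eqref{eq:braid}, the vector $c(m\ot a)$ equals $(-1)^{\sigma|a|}a\ot m$ up to terms whose second factor has weight greater than $\lambda'$. These weight spaces inject into $M$, where $c$ is the super flip. Hence the additional terms vanish. Again by \eqref{eq:braid}, we have $c(a\ot m)=\deg(a)\cdot m\ot a$ up to terms whose first factor has weight less than $\lambda'$. By \eqref{eq:action} and \eqref{eq:Nm},
\begin{align*}
 \deg(a)\cdot m=(-1)^{\sigma|a|}\big(m-h(a)u\big).
\end{align*}
Therefore $d_m(a)=h(a)a$.
\end{proof}

Let $\pr:K\to K^1=M'$ be the projection. Define morphisms
\begin{align*}
 D^L=(\pr\ot p)\Delta,\qquad D^R=(p\ot\pr)\Delta,\qquad \Theta=D^L-c\circ D^R:K\to M'\ot A .
\end{align*}

\begin{lem}\label{lem:partial}
The map $\Theta$ factors through $A$ and takes values in $S\ot A$. The operator $\partial=(\varphi\ot\id)\Theta:A\to A$ lowers the weight by $\lambda'$ and maps $\nfr^n$ to $\nfr^{n-1}$ for $n\ge2$. For homogeneous $v\in\nfr^1$ and $w\in\nfr^n$ we have
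\begin{align}
 \partial[v,w]&=d_v(w)-(-1)^{|v||w|}d_w(v)&&\mbox{if $n=1$,}\label{eq:d1}\\
 \partial[v,w]&=d_v(w)+(-1)^{\sigma|v|}[v,\partial w]&&\mbox{if $n\ge2$.}\label{eq:d2}
\end{align}
\end{lem}
\begin{proof}
Consider $M'\ot A$ as an $A$-bimodule by $(v\ot a)\cdot a'=v\ot aa'$ and $a'\cdot(v\ot a)=c(a'\ot v)\cdot a$. Let $a,b\in K$ and write $D^Ra=\sum a_1\ot v$. As $\Delta$ is multiplicative, we have
\begin{align*}
 D^L(ab)&=D^L(a)\cdot\bar b+\bar a\cdot D^L(b),\\
 cD^R(ab)&=\sum a_1\cdot c^2(v\ot\bar b)+\bar a\cdot cD^R(b).
\end{align*}
Since $\sum a_1\cdot(v\ot\bar b)=cD^R(a)\cdot\bar b$, we obtain
\begin{align}\label{eq:Theta}
 \Theta(ab)=\Theta(a)\cdot\bar b+\bar a\cdot\Theta(b)-\sum a_1\cdot\Omega(v\ot\bar b).
\end{align}
The last term lies in $S\ot A$ and depends only on $\bar a$ and $\bar b$. Moreover, $\Theta$ vanishes on $\kk\oplus M'$. Hence $\Theta(K)\subset S\ot A$, and $\ker\Theta\cap\ker p$ is an ideal containing $S$. This proves the first claim.

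The braiding on $A\ot S$ is the super flip. Applying $\varphi\ot\id$ to \eqref{eq:Theta}, we get
\begin{align*}
 \partial(ab)=\partial(a)b+(-1)^{\sigma|a|}a\,\partial(b)+\sum(-1)^{\sigma|a_1|}a_1\,d_v(b)
\end{align*}
for homogeneous $a,b\in A$, where now $(\id\ot\pr)\Delta(a)=\sum a_1\ot v\in A\ot M$. This tensor equals $1\ot a$ for $a\in\nfr^1$ and vanishes for $a\in\nfr^{\ge2}$. Equations \eqref{eq:d1} and \eqref{eq:d2} follow. The derivations $d_v$ preserve $\nfr^1$ and hence each $\nfr^n$. Therefore $\partial\nfr^n\subset\nfr^{n-1}$ by induction.
\end{proof}

\subsection{Growth}\label{sec:growth}
We keep the setting of Section \ref{sec:op}.

\begin{prop}\label{prop:growth}
If $\GK K<\infty$, then $\lambda'=0$, $\G=2$ and $z$ has label $-1$.
\end{prop}
\begin{proof}
If $\dim\nfr=\infty$, then $\nfr^n\ne0$ for all $n$. The Hilbert series of $A$ then dominates $\prod_n(1+t^n)$, which contradicts $\GK K<\infty$. Hence $\dim\nfr<\infty$.

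Assume first that $\lambda'>0$. Let $\mu\ge\lambda>0$ be the largest weight of $\nfr$. Then $-\mu$ is the smallest weight. Choose a nonzero vector $v\in\nfr$ of weight $-\mu$ and of maximal height, and set $v_n=(\ad m)^nv$. We claim that
\begin{align}\label{eq:start}
 \partial v_1=-\mu v.
\end{align}
If $v$ has height at least $2$, then $\partial v\in\nfr$ has weight $-\mu-\lambda'$. Hence $\partial v=0$, and \eqref{eq:start} follows from \eqref{eq:d2} and $d_m=h$. If $v$ has height $1$, then $\mu=\lambda$ and $v$ is a multiple of $F^{\lambda+\lambda'}m$. By Lemma \ref{lem:dv}, the operator $d_v$ is the action of an element of $\sfr$ of weight $-(\lambda+\lambda')$. We have $\lambda+\lambda'=k+2\lambda'$, which is at least $2$ for $\slt$ and at least $3$ for $\osp$. Hence $d_v=0$, and \eqref{eq:start} follows from \eqref{eq:d1}.

By \eqref{eq:d2} we now have $\partial v_n=c_nv_{n-1}$ for all $n\ge1$, where
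\begin{align*}
 c_1=-\mu,\qquad c_{n+1}=(-1)^\sigma c_n+n\lambda'-\mu.
\end{align*}
The solution of this recursion is
\begin{align*}
 c_n=\begin{cases}
 n\big(\frac{n-1}2\lambda'-\mu\big)&\mbox{if $\sigma=0$,}\\[2pt]
 \frac{n-1}2\lambda'-\mu&\mbox{if $\sigma=1$ and $n$ is odd,}\\[2pt]
 \frac n2\lambda'&\mbox{if $\sigma=1$ and $n$ is even.}
 \end{cases}
\end{align*}
Let $n$ be minimal with $v_n=0$. Then $c_n=0$, and so $(n-1)\lambda'=2\mu$. Thus $v_{n-1}$ is a nonzero vector of weight $\mu$ whose height is greater than the height of $v$. By the symmetry of weights in finite dimensional $\sfr$-modules, the weight $-\mu$ occurs in the same height. This contradicts the choice of $v$. Hence $\lambda'=0$, and Lemma \ref{lem:zero} gives $\G=2$ and $\sigma=|z|$.

It remains to exclude the case $\sigma=0$. In this case consider the even vector $v=F^\lambda m\in M$ of weight $-\lambda$. By Lemma \ref{lem:dv} we have $d_v=F$ if $\lambda=1$ and $d_v=2F^2$ if $\lambda=2$. In both cases $d_v(m)=\lambda v$. For $v_n=(\ad m)^nv$, Equation \eqref{eq:d1} gives $\partial v_1=-2\lambda v$. Equation \eqref{eq:d2} then gives $\partial v_n=-(n+1)\lambda v_{n-1}$ for all $n\ge1$. Hence all $v_n$ are nonzero, in contradiction to $\dim\nfr<\infty$.
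\end{proof}

\begin{cor}\label{cor:Q}
Let $R$ be a pre-Nichols algebra of $V$ with $\GK R<\infty$, and let $Q$ be the kernel of $M_R\to M$. Every nonzero quotient module of $Q$ has a simple quotient. Every simple quotient of $Q$ is one-dimensional of weight $0$. If $Q\neq0$, then $\G=2$ and $z$ has label $-1$.
\end{cor}
\begin{proof}
By \eqref{eq:ideal} we have
\begin{align}\label{eq:Qgen}
 Q=\B(W)Xz+\B(W)XFz+\kk[F]F^{2\lambda+1}z .
\end{align}
Thus $Q$ is finitely generated, and the first claim follows from Zorn's lemma. Let $S=Q/Q'$ be a simple quotient and $M'=M_R/Q'$. Write $R=K_R\#\B(W)$ and let $K$ be the quotient of $K_R$ by the ideal generated by $Q'$. Then $K$ is a pre-Nichols algebra of $M'$, and $K\#\B(W)$ is a quotient of $R$.

Choose a nonzero vector $u\in S$ of minimal degree with $Nu=0$. It is singular and generates $S$. As $u$ is primitive in $K\#\B(W)$, its weight $\lambda'$ lies in $\Lambda$ by Lemma \ref{lem:prim}. By Lemma \ref{lem:cyclic}(3) the module $S$ is plain and isomorphic to $L(\lambda')$. Hence Proposition \ref{prop:growth} applies.
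\end{proof}

\subsection{Classification in the absence of exceptional pairs}
We return to an arbitrary weak $V$.

\begin{thm}\label{thm:main}
Let $R$ be a pre-Nichols algebra of $V$ with $\GK R<\infty$. If the pair $(i,j)$ is not exceptional, then $(\ad x_i)(\ad y_i)^n(z_j)=0$ in $R$ for all $n\in\N_0$.

If $V$ has no exceptional pair, then $K\mapsto K\#\B(W)$ is a bijection from the $\sfr$-stable pre-Nichols algebras of $M$ of finite GK-dimension onto the pre-Nichols algebras of $V$ of finite GK-dimension.
\end{thm}
\begin{proof}
For the first claim we may replace $R$ by the subalgebra generated by $W_i$ and $z_j$. If $q_{jj}=\pm1$, then the claim follows from Corollary \ref{cor:Q}. Otherwise $\lambda_{ij}\le\frac12$ by Theorem \ref{thm:AAH}. By Lemma \ref{lem:cyclic}(1), the first nonzero vector $X_iF_i^nz_j$ would then be primitive of weight $\lambda_{ij}-n-1<0$. This is impossible by Lemma \ref{lem:prim}. The second claim follows from the first, Theorem \ref{thm:plain} and \eqref{eq:GKadd}.
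\end{proof}

\begin{cor}\label{cor:Lie}
Assume that $q_{jj}=\pm1$ and $q_{jl}q_{lj}=1$ for all distinct $j,l\in I_p$. Let $\ffr$ be the free Lie superalgebra on $M$. The plain pre-Nichols algebras of $V$ of finite GK-dimension are in bijection with the $\Gamma$-graded $\sfr$-stable ideals $\jfr\subset\ffr^{\ge2}$ of finite codimension, via
\begin{align*}
 R=U(\ffr/\jfr)\#\B(W),\qquad\GK R=2|I_b|+\dim(\ffr/\jfr)_{\bar0}.
\end{align*}
If $V$ has no exceptional pair, then there are no other pre-Nichols algebras of finite GK-dimension.
\end{cor}
\begin{proof}
By Lemma \ref{lem:braid} the braiding of $M$ is the super flip. Hence the pre-Nichols algebras of $M$ are the algebras $U(\ffr/\jfr)$. They have finite GK-dimension if and only if $\dim\ffr/\jfr<\infty$, as we saw in the proof of Proposition \ref{prop:growth}. Now apply Theorems \ref{thm:plain} and \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:eminent}
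\begin{enumerate}
\item The Laistrygonians $\Lai(\pm1,\G)$ and $\Lai_-(\pm1,\G)$ have pre-Nichols algebras of arbitrarily large finite GK-dimension. In particular, they have no eminent pre-Nichols algebra.
\item Assume that all blocks of $V$ are Jordan blocks and that there is no exceptional pair. If the braided vector space $M$ has an eminent pre-Nichols algebra $\widehat K$, then $\widehat K\#\B(W)$ is eminent among the pre-Nichols algebras of $V$.
\item The braiding $\Lai(\omega,1)$ has an eminent pre-Nichols algebra of GK-dimension $7$.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) we have $\dim M\ge2$, and we may take $\jfr=\ffr^{>n}$ in Corollary \ref{cor:Lie}. In (2) the braiding on $M_j\ot M_l$ is $q_{jl}$ times the flip. Hence $\prod_jGL(M_j)$ acts on $M$ by braided automorphisms. The ideal defining $\widehat K$ is unique, so it is stable under this group and its Lie algebra. Thus $\widehat K$ is $\sfr$-stable, and (2) follows from Theorem \ref{thm:main}. In (3) the space $M$ has dimension two and its braiding is $\omega$ times the flip. It is therefore of Cartan type $A_2$ at a third root of unity. By \cite[Theorem 1.3(b)]{AS21} it has an eminent pre-Nichols algebra of GK-dimension $5$. Now (3) follows from (2) and \eqref{eq:GKadd}.
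\end{proof}

\begin{rema}\label{rem:A22}
The conclusion of Theorem \ref{thm:main} also holds for the braiding $\Lai(A_2,2)$ of \cite{AAH21}. It consists of a Jordan block and two points $z,z'$ of label $-1$ with ghosts $2$ and $0$, joined by an edge with label $-1$. Assume that $\GK R<\infty$ and that $u=(\ad x)(z)\ne0$. Then $W\oplus\kk z\oplus\kk z'\oplus\kk u$ is a weak sum of primitive elements. Its associated diagonal braiding is of affine Cartan type $D_4^{(1)}$, with central vertex $z'$. The Nichols algebra of this diagonal braiding has infinite GK-dimension by \cite[Theorem 1.2]{AAH19}, a contradiction. Hence $u=0$, and $R$ is plain by \eqref{eq:ideal}.
\end{rema}

\section{The exceptional Laistrygonians}
In this section $V$ consists of one block and one point $z$ of label $-1$ and ghost $2$. Hence $\lambda=1$ if $\eps=1$, and $\lambda=2$ if $\eps=-1$. The module $M$ is the adjoint module of $\sfr$ with reversed parity. We show that the pre-Nichols algebras of finite GK-dimension which are not plain come from central extensions of enveloping algebras by one odd generator, and we determine which enveloping algebras occur.

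\subsection{The module $M^\sharp$}
Let $\widetilde M=M_R$ for the free product $R=\B(W)*\kk[z]$. It is free of rank one over $\B(W)$. Let $\widetilde Q$ be the kernel of $\widetilde M\to M$, and write $\widetilde Q_\nu$ for its weight space of weight $\nu$. Define
\begin{align*}
 w=Xz\quad\mbox{if $\eps=1$,}\qquad\qquad w=XFz+3FXz\quad\mbox{if $\eps=-1$.}
\end{align*}
By Lemma \ref{lem:rel} and the equality in \eqref{eq:EXF}, the vector $w$ is singular of weight $0$ and $Nw=0$. Hence $Fw$ and $Xw$ are singular as well. The only possible positive weight of $\widetilde Q$ is $1$. We have $\widetilde Q_1=0$ if $\eps=1$, and $\widetilde Q_1=\kk Xz$ if $\eps=-1$. In both cases $\widetilde Q_0=\kk w\oplus F\widetilde Q_1$.

\begin{lem}\label{lem:sharp}
The subspace $Q'=F\widetilde Q_1\oplus\bigoplus_{\nu\ne0}\widetilde Q_\nu$ is a submodule of $\widetilde M$. If $R$ is a pre-Nichols algebra of $V$ with $\GK R<\infty$ which is not plain, then $M_R$ is equal to $M^\sharp:=\widetilde M/Q'$.
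\end{lem}
\begin{proof}
The space $\widetilde Q_1$ is singular and killed by $N$ and $X$. Hence $\B(W)\widetilde Q_1$ is a submodule with zero weight space $F\widetilde Q_1$. For the first claim it remains to check that $E$ and $E'$ map $\widetilde Q_{-1}$ into $F\widetilde Q_1$. Formula \eqref{eq:Qgen} also holds for $\widetilde Q$. It shows that $\widetilde Q_{-1}$ is spanned by the singular vectors $Fw$, $Xw$ together with vectors in $\B(W)\widetilde Q_1$. This proves the first claim.

Let $Q\neq0$ be the kernel of $M_R\to M$. By Lemma \ref{lem:prim} we have $Fw=Xw=0$ in $M_R$, so $\kk w$ is a submodule of $Q$. If $Q\ne\kk w$, then by Corollary \ref{cor:Q} there is a surjection from $Q/\kk w$ onto a one-dimensional module of weight $0$. It kills $Q_1$, and hence it kills $Q_0=\kk w+FQ_1$. This is absurd. Therefore $Q=\kk w$ and $M_R=M^\sharp$.
\end{proof}

The module $M^\sharp$ is an extension of $M$ by $S=\kk u$ as in Section \ref{sec:ext}, with $\lambda'=0$ and $\sigma=1$. The vectors $u=XF^{\lambda-1}z$ and $m=F^\lambda z$ are odd and have weight $0$. The algebra $\B(W)$ acts and coacts trivially on $u$. By \eqref{eq:action} and \eqref{eq:braid}, the braiding between $u$ and any module is therefore the super flip in both directions. Hence the supercommutators $[u,v]$ for $v\in M^\sharp$ span a submodule of primitive elements of $T(M^\sharp)$. Let $\widetilde K$ be the quotient of $T(M^\sharp)$ by the Hopf ideal which they generate. In $\widetilde K$ the element $u$ is supercentral, $u^2=0$, and $\widetilde K/u\widetilde K=T(M)$.

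\begin{lem}\label{lem:central}
Let $R=K\#\B(W)$ be a pre-Nichols algebra of $V$ with $\GK R<\infty$ which is not plain. Then $K$ is a quotient of $\widetilde K$.
\end{lem}
\begin{proof}
The element $z^2$ is primitive in $R$ and killed by $N$. If it is nonzero, then it is a point of label $1$, and the subalgebra generated by $W$ and $z^2$ is a pre-Nichols algebra of $W\oplus\kk z^2$. This pair is not exceptional. By Theorem \ref{thm:main} we have $XF^{\lambda-1}(z^2)=0$ in any case. On the other hand, $Xz=0$ in $M^\sharp$ if $\eps=-1$, and the Leibniz rule gives for both values of $\eps$
\begin{align*}
 XF^{\lambda-1}(z^2)=uz+zu .
\end{align*}
Thus $[u,z]=0$. As $Fu=Xu=0$, we have $F[u,v]=\eps[u,Fv]$ and $X[u,v]=\eps[u,Xv]$. Since $z$ generates $M^\sharp$, it follows that $[u,M^\sharp]=0$.
\end{proof}

\subsection{The differential}
Let $\ffr\subset T(M)$ be the free Lie superalgebra on $M$. By Lemma \ref{lem:dv}, the map $v\mapsto d_v$ is an odd isomorphism of $\sfr$-modules $M\to\sfr$. It extends uniquely to an odd derivation $d$ of $\sfr\ltimes\ffr$ with $d\sfr=0$. By \eqref{eq:d1} and \eqref{eq:d2}, the restriction of $d$ to $\ffr^{\ge2}$ is the operator $\partial$ associated to $\widetilde K$. The derivation $d^2$ vanishes on generators, so $d^2=0$. As $d$ is injective on $M$, we obtain
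\begin{align}\label{eq:df2}
 d\ffr^2=0 .
\end{align}

Let $K$ be a pre-Nichols algebra of $M^\sharp$ which is a quotient of $\widetilde K$. As before write $A=K/uK=U(\nfr)$. Extend $\varphi$ by zero to all of $K$ and define maps $K\to A$ by
\begin{align*}
 \psi=(\varphi\ot p)\Delta,\qquad\psi'=(p\ot\varphi)\Delta .
\end{align*}
From $\Delta(ua)=(u\ot1+1\ot u)\Delta(a)$ we get $\psi(ua)=\bar a$ and $\psi'(ua)=(-1)^{|a|}\bar a$. As $u^2=0$, this shows that
\begin{align}\label{eq:psi}
 \mbox{$\psi$ and $\psi'$ restrict to bijections $uK\to A$.}
\end{align}
In particular, $uK$ contains no nonzero primitive element of height at least $2$.

\begin{lem}\label{lem:lift}
Let $n\ge2$ and $r\in\nfr^n$ with $\partial r=0$. Then $r$ is the image of a primitive element of $K^n$.
\end{lem}
\begin{proof}
By \eqref{eq:psi} there is a unique lift $\tilde r\in K^n$ of $r$ with $\psi(\tilde r)=0$. As $r$ is primitive, we have $D^L\tilde r=u\ot\psi(\tilde r)=0$. Moreover, $\Theta(\tilde r)=u\ot\partial r=0$. Hence $D^R\tilde r=0$ and so $\psi'(\tilde r)=0$. Set
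\begin{align*}
 \xi=\Delta(\tilde r)-\tilde r\ot1-1\ot\tilde r .
\end{align*}
Then $(\id\ot p)\xi\in uK\ot A$. Coassociativity gives $(\psi\ot p)\xi=\Delta(\psi(\tilde r))=0$. By \eqref{eq:psi} we obtain $(\id\ot p)\xi=0$. In the same way, $\psi'$ gives $(p\ot\id)\xi=0$. Hence
\begin{align}\label{eq:xi}
 \xi\in uK\ot uK .
\end{align}

Assume that $n\ge3$. The element $b=(\varphi\ot\id)\Delta(\tilde r)$ lies in $uK$. Coassociativity and the equality $(\id\ot p)\Delta(\tilde r)=\tilde r\ot1+1\ot r$ give
\begin{align*}
 \psi(b)=(\varphi\ot\varphi)\Delta(\tilde r)=0,
\end{align*}
because $\varphi\ot\varphi$ is supported in height $2$. Thus $b=0$. Therefore $(\psi\ot\id)\xi=(p\ot\id)\Delta(b)=0$, and $\xi=0$ by \eqref{eq:psi} and \eqref{eq:xi}.

Now let $n=2$. By \eqref{eq:df2} it suffices to treat the case $K=\widetilde K$. By \eqref{eq:xi} we have $\xi\in\kk u\ot u$. Hence the images of primitive elements form a submodule of $\ffr^2$ of codimension at most one. If the codimension were one, then the bracket would induce a nonzero invariant bilinear form on the simple module $M$. Such a form pairs $z$ nontrivially with $v=F^{2\lambda}z$. It is therefore enough to show that $[z,v]=zv+vz$ has a primitive lift.

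Both $z$ and $v$ are odd and $Nv=0$, so $c(z\ot v)=-v\ot z$. The weight spaces of $M^\sharp$ of nonzero weight inject into $M$, where $c$ is the super flip. Hence \eqref{eq:braid} gives
\begin{align*}
 c(v\ot z)=-z\ot v-\sum b\cdot z\ot v',
\end{align*}
where $\sum b\ot v'$ is the component of $\delta(v)$ in $\B(W)^\lambda\ot M^\sharp$. We claim that
\begin{align}\label{eq:claim}
 \sum b\cdot z\ot v'=\lambda\,(u\ot m-m\ot u).
\end{align}

If $\eps=1$, then Lemma \ref{lem:rel} gives $Ev=m$ and $E'v=-u$. The left hand side of \eqref{eq:claim} is $Xz\ot Ev+Fz\ot E'v$, and the claim follows.

If $\eps=-1$, write the component of $\delta(v)$ as $y^2\ot v_1+yx\ot v_2+xy\ot v_3$. The components in $W\ot W$ of the coproducts of $y^2$, $yx$ and $xy$ are
\begin{align*}
 -x\ot y,\qquad y\ot x-x\ot y,\qquad x\ot y-y\ot x-x\ot x,
\end{align*}
respectively. Coassociativity hence gives $v_3=-E^2v$ and $v_1=-(EE'+E'E)v$. By Lemma \ref{lem:rel} we have
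\begin{align*}
 Ev=-2F^3z,\qquad E'v=0,\qquad EF^3z=m,\qquad E'F^3z=-u .
\end{align*}
Thus $v_3=2m$ and $v_1=-2u$. As $y^2\cdot z=m$, $yx\cdot z=0$ and $xy\cdot z=u$, we obtain \eqref{eq:claim}.

By \eqref{eq:claim} the reduced coproduct of $zv+vz$ is $-\lambda(u\ot m-m\ot u)$. The reduced coproduct of $um$ is $u\ot m-m\ot u$. Hence $zv+vz+\lambda um$ is primitive.
\end{proof}

\subsection{Classification}
We can now determine all pre-Nichols algebras of finite GK-dimension in the two exceptional cases.

\begin{thm}\label{thm:exc}
Let $V=\Lai(-1,2)$ or $V=\Lai_-(-1,2)$. The pre-Nichols algebras $R=K\#\B(W)$ of $V$ which have finite GK-dimension and are not plain are in bijection with the graded ideals $\jfr\subset\ffr^{\ge2}$ of finite codimension which are stable under $\sfr$ and $d$. The bijection is given by $K/uK=U(\ffr/\jfr)$, and
\begin{align*}
 \GK R=2+\dim(\ffr/\jfr)_{\bar0}.
\end{align*}
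There are infinitely many such ideals.
\end{thm}
\begin{proof}
Consider the pre-Nichols algebras $K$ of $M^\sharp$ which are quotients of $\widetilde K$. We first show that they are in bijection with all graded ideals $\jfr\subset\ffr^{\ge2}$ stable under $\sfr$ and $d$, without any finiteness condition.

Given $K$, we have $K/uK=U(\ffr/\jfr)$ for a unique graded $\sfr$-stable ideal $\jfr\subset\ffr^{\ge2}$. The operator $\partial$ for $K$ is induced by the one for $\widetilde K$. Hence $d\jfr\subset\jfr$. Conversely, given $\jfr$, let $J(\jfr)$ be the sum of all Hopf ideals of $\widetilde K$ in $\YD H$ which lie in $\widetilde K^{\ge2}$ and map to zero in $U(\ffr/\jfr)$. Set $K(\jfr)=\widetilde K/J(\jfr)$.

Assume that $K=\widetilde K/J$ gives rise to $\jfr$. Then $J\subset J(\jfr)$, and $J(\jfr)/J$ is a Hopf ideal of $K$ contained in $uK\cap K^{\ge2}$. If it were nonzero, then its component of lowest height would consist of primitive elements, in contradiction to \eqref{eq:psi}. Hence $K=K(\jfr)$.

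Next, let $\jfr'\subset\jfr$ be the ideal to which $K(\jfr)$ gives rise. Assume that $\jfr'\neq\jfr$ and let $n$ be minimal with $\jfr^n/\jfr'^n\ne0$. Then $\partial$ vanishes on $\jfr^n/\jfr'^n$, because $d\jfr^n\subset\jfr^{n-1}=\jfr'^{n-1}$. By Lemma \ref{lem:lift}, the primitive elements of $K(\jfr)^n$ which map into $\jfr^n/\jfr'^n$ form a nonzero submodule. It generates a Hopf ideal in height at least $2$ which maps to zero in $U(\ffr/\jfr)$. This contradicts the definition of $J(\jfr)$. Hence $\jfr'=\jfr$, and we have established the bijection.

By \eqref{eq:psi} the Hilbert series of $K(\jfr)$ with respect to the total degree is $1+t^{\lambda+1}$ times that of $U(\ffr/\jfr)$. Hence $\GK K(\jfr)$ is finite if and only if $\dim\ffr/\jfr<\infty$, and then it equals $\dim(\ffr/\jfr)_{\bar0}$. The classification now follows from Lemmas \ref{lem:sharp} and \ref{lem:central} and from \eqref{eq:GKadd}.

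Finally, for $n\ge2$ the subspace $\ffr^{>n}+d\ffr^{n+1}$ is a graded ideal of finite codimension which is stable under $\sfr$ and $d$. The codimension is unbounded as $n$ grows.
\end{proof}

Theorem \ref{thm:exc} and Corollary \ref{cor:Lie} together prove Theorem C.

\begin{rema}
By \eqref{eq:df2} we may take $\jfr=\ffr^{\ge2}$ in Theorem \ref{thm:exc}. For $\Lai(-1,2)$ this gives a pre-Nichols algebra of GK-dimension $2$ with Hilbert series
\begin{align*}
 \frac{(1+t)(1+t^2)^2(1+t^3)}{(1-t)^2}
\end{align*}
in which $xz\neq zx$. It is an extension of the Nichols algebra by an exterior algebra in the single generator $u=xz-zx$.
\end{rema}

\end{document}
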